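\documentclass{article}
\usepackage{times,xspace,algorithm,algorithmic,amssymb,amsmath,amsthm,typearea}
\typearea{11}

\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\Oh}[1]{\mathcal{O}\left(#1\right)}
\newcommand{\paths}{\mathcal{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RP}{\textsc{Reservation Protocol}\xspace}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\err}{err}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\floatname{algorithm}{Protocol}

\title{The Limits of Concurrency in Symmetric Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a symmetric congestion game with moderately steep latency functions, players who improve one at a time reach an approximate Nash equilibrium in polynomially many steps. We ask how much time can be saved if they act concurrently. Our goal is a state in which all but a $\delta$-fraction of the players cannot improve by more than a factor of $1+\epsilon$ with \emph{any} strategy. For constant elasticity, we give a parallel algorithm that finds such a state in $\Oh{\epsilon^{-4}\delta^{-1}\log^3N}$ expected rounds, where $N$ is the size of the game.

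Our main result is that the factor $1/\delta$ is optimal among all parallel algorithms, unless every polynomial-time computation can be parallelized drastically. Already for $\epsilon=1/100$ and identical linear latencies, these equilibria can evaluate arbitrary circuits of depth nearly $1/\delta$. An algorithm with parallel time $\delta^{-0.99}\polylog N$ would solve every problem in $\mathsf P$ in parallel time $n^{\alpha}$, for every $\alpha>0$, with quasi-polynomially many processors. Likewise, no deterministic algorithm finds a $1.01$-approximate Nash equilibrium in polylogarithmic parallel time unless $\mathsf P\subseteq\mathsf{polyL}$.
\end{abstract}

\section{Introduction}

We study how quickly the players of a congestion game can reach an approximate equilibrium if all of them may move at once. In large systems, a process that lets only one player move per round is too slow even if it needs only one move per player. One would like the number of rounds to be polylogarithmic in the size of the system.

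Ackermann, Berenbrink, Fischer, and Hoefer~\cite{ABFH} achieve such a bound for symmetric congestion games with general strategy spaces. Their players imitate each other. After $\Oh{d\,\epsilon^{-2}\delta^{-1}\log(\Phi_0/\Phi^*)}$ expected rounds, all but a $\delta$-fraction of them have roughly the average latency. Here $d$ bounds the elasticity of the latency functions, and $\Phi_0/\Phi^*$ is the ratio of initial to minimum potential.

This guarantee differs from an approximate Nash equilibrium in two ways. First, players compare themselves with the average and not with their best alternative. For instance, the condition holds whenever everybody uses the same strategy, however bad it is. Second, a $\delta$-fraction of the players is exempt. The authors show that the exemption is needed for protocols based on uniform sampling, because the last improving move may be hard to find. This obstacle disappears when players can compute best responses.

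Sequential dynamics have neither limitation~\cite{CS}. It is therefore natural to ask whether the limitations are caused by imitation or by concurrency itself. We show that the first can be removed, and that the second is inherent.

\subsection{Our Results}

We call a state a \emph{$(\delta,\epsilon)$-Nash equilibrium} if at most a $\delta$-fraction of the players can improve by more than a factor of $1+\epsilon$. Deviations to unused strategies count. In a symmetric game this is a demanding condition, since a single cheap strategy can make every player want to move.

In Section~\ref{sec:upper} we present the \RP. It computes a $(\delta,\epsilon)$-Nash equilibrium in an expected number of
\[
 2^{\Oh d}\cdot\frac{\log^3N}{\epsilon^4\,\delta}
\]
rounds, where $N$ is the size of the game. The protocol keeps a small group of players in reserve and finally uses them to fill the remaining attractive strategies. Unlike imitation, it needs global coordination.

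Our main result, in Section~\ref{sec:lower}, is a matching lower bound in $\delta$. We turn a Boolean circuit of size $S$ and depth $T$ into a symmetric game of size $2^{\polylog S}$ in which every resource has latency $\ell(x)=x$. For some $\delta=\Theta(1/(T\log S))$, \emph{every} $(\delta,1/100)$-Nash equilibrium of this game reveals the output of the circuit. Thus, finding these equilibria is equivalent to evaluating circuits of depth $1/\delta$, up to randomization, polylogarithmic factors in time, and quasi-polynomial changes in size.

It follows that an algorithm with parallel time $\delta^{-(1-c)}\polylog N$, for any $c>0$, would solve all of $\mathsf P$ in parallel time $n^\alpha$ for every $\alpha>0$. For $\delta=0$, a polylogarithmic-time algorithm would solve all of $\mathsf P$ in polylogarithmic time. In both statements the number of processors is quasi-polynomial. The bounds apply to all dynamics whose rounds can be simulated efficiently in parallel, even if they know the whole game and choose their own initial state.

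The obstacle to such a reduction is that influence in a potential game is mutual. If one player simulates a gate and another one its successor, then a wrong successor can hold the gate at a wrong value. The usual remedy is to let weights decrease along the circuit. In a symmetric game, however, all players have comparable latencies near equilibrium, so the relative incentives of light gates vanish. We give all stages of the computation the same weight and let each stage carry a probabilistically checkable proof of its own correctness. Wrong values then find almost no support among the players that check them, whereas correct values do. Hence, information flows only forward.

Our reduction has quasi-polynomial size. We do not prove $\mathsf P$-completeness under logarithmic-space reductions, and for this reason our assumptions are stronger than $\mathsf P\ne\mathsf{NC}$.

\subsection{Related Work}

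Pure Nash equilibria of congestion games exist by the potential argument of Rosenthal~\cite{Ros}. Fabrikant, Papadimitriou, and Talwar~\cite{FPT} show that finding one is \textsf{PLS}-complete, also in symmetric games. Skopalik and V\"ocking~\cite{SV} extend the hardness to approximate equilibria under steep latency functions. If one additional user raises a latency by at most a constant factor, then Chien and Sinclair~\cite{CS} prove that sequential dynamics reach a $(1+\epsilon)$-approximate equilibrium of a symmetric game in polynomial time. Our hard instances belong to this class. For asymmetric games with linear latencies, Caragiannis et al.~\cite{CFGS} compute $(2+\epsilon)$-approximate equilibria in polynomial time.

Concurrent protocols have been analyzed for parallel links~\cite{EM,BFG,FKS}, for the Wardrop model~\cite{FRV}, and for general symmetric games~\cite{ABFH}. Recent work on mixed equilibria studies their complexity~\cite{APY} and how they can be learned~\cite{MKF}. We consider pure states only.

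The closest hardness result that we know is due to Sch\"affer and Yannakakis~\cite{SY}, who prove that finding an \emph{exact} local optimum of unweighted Max-Cut is $\mathsf P$-complete. We are not aware of an earlier parallel lower bound for symmetric congestion games with a constant approximation factor. Balliu et al.~\cite{Bal} solve local potential problems on bounded-degree graphs in polylogarithmically many communication rounds. Their model does not charge for computation.

We borrow several tools. The selection procedure in Section~\ref{sec:upper} follows the sampling technique for independent sets and set cover~\cite{Luby,BRS}, and we damp migrations by the elasticity as in~\cite{FRV,ABFH}. Section~\ref{sec:lower} uses the arithmetization of~\cite{BFLS}, the linearization operators of Shen~\cite{Shen}, the low-degree test of Arora and Sudan~\cite{AS}, and manifold-versus-point tests as in~\cite{MR,DH}. Proofs that can be updated along a computation are studied by Naor, Paneth, and Rothblum~\cite{NPR}, and proofs with a unique correct form in~\cite{DGG,Par}. The idea of making a game symmetric by one resource per role is from~\cite{FPT}. What is new is the use of such proofs to give a direction to the influence in a potential game.

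\section{Congestion Games and Concurrent Computation}

In this section, we fix the model, the solution concept, and our measure of parallel time.

\subsection{Symmetric Congestion Games}

A game consists of $n$ players, a set $E$ of resources, and an explicit list $\paths$ of nonempty subsets of $E$, the strategies. Each resource $e$ has a positive, non-decreasing latency function $\ell_e$ on $\{1,\dots,n\}$, given as a table. We set $\ell_e(y)=\ell_e(n)$ for $y>n$. The length of the input is denoted by $N$, so $n+|E|+|\paths|\le N$.

A \emph{state} $x$ assigns a strategy $P_i$ to each player $i$. If $x_e$ is the number of users of $e$, then player $i$ has latency $C_i=\sum_{e\in P_i}\ell_e(x_e)$. The potential
\[
 \Phi(x)=\sum_{e\in E}\sum_{y=1}^{x_e}\ell_e(y)
\]
satisfies $\Phi(x)\le\sum_iC_i$. When one player changes its strategy, $\Phi$ changes by the same amount as the latency of that player~\cite{Ros}.

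\subsection{Elasticity and Approximate Nash Equilibria}

The game has \emph{elasticity} at most $d\ge1$ if
\begin{equation}\label{eq:elastic}
 \ell_e(y')\le (y'/y)^d\,\ell_e(y)\qquad\text{for all $e\in E$ and $1\le y\le y'$.}
\end{equation}
This covers polynomials of degree $d$ with non-negative coefficients. In particular, one additional user raises a latency by a factor of at most $2^d$. By convexity,
\begin{equation}\label{eq:convex}
 (1+u)^d\le1+2^du\quad\text{and}\quad(1-u)^d\ge1-du\qquad\text{for $u\in[0,1]$.}
\end{equation}

\begin{definition}[$(\delta,\epsilon)$-Nash equilibrium]
A player is \emph{$\epsilon$-satisfied} if its latency is at most $1+\epsilon$ times the latency it would have after any unilateral change of strategy. A state is a \emph{$(\delta,\epsilon)$-Nash equilibrium} if at most $\delta n$ players are not $\epsilon$-satisfied.
\end{definition}

For $\delta=0$ this is the usual $(1+\epsilon)$-approximate pure Nash equilibrium.

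\subsection{Parallel Time}

A \emph{round} is a randomized computation that takes time $\polylog N$ on $\poly(N)$ processors. For the lower bound we allow more processors. An algorithm runs in \emph{parallel time} $t$ if it is given by Boolean circuits of bounded fan-in, depth $t$, and size $2^{\polylog N}$ that can be constructed in polylogarithmic space. The circuits may have random inputs and must succeed with probability $2/3$. Up to polylogarithmic factors, this is time on a PRAM with quasi-polynomially many processors. The class of problems solvable in polylogarithmic space is denoted by $\mathsf{polyL}$.

\section{Fast Convergence to Approximate Nash Equilibria}\label{sec:upper}

If all players choose best responses at the same time, they may all choose the same strategy. We therefore begin by selecting improving moves that do not interfere too much, and enough of them to use up all other opportunities for improvement.

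\subsection{Selecting Compatible Moves}

Fix a state $x$ of at most $n$ players. A \emph{move} is a pair $a=(i,Q)$ of a player and a \emph{target} $Q\in\paths$. For a set $M$ of moves, let $z_e(M)$ be the number of moves in $M$ whose target contains $e$. The \emph{price} of $a$ is
\[
 c_a(M)=\sum_{e\in Q}\ell_e\bigl(x_e+z_e(M)+1-\mathbf 1[e\in P_i]\bigr)\enspace.
\]
Thus, the moves in $M$ reserve room at their targets without releasing their origins, and prices can only grow with $M$. If $M$ is ordered, then $M_{<a}$ denotes the moves preceding $a$.

\begin{lemma}\label{lem:select}
Let $I$ be a set of players and $0<\zeta\le1/5$. In $\Oh{2^d\zeta^{-1}\log^2N}$ expected rounds one can compute a sequence $M$ of moves of distinct players from $I$ such that
\begin{enumerate}
\item[(a)] $c_a(M_{<a})\le(1-\zeta)\,C_i$ for every $a=(i,Q)$ in $M$, and
\item[(b)] $c_a(M)>(1-2\zeta)\,C_i$ for every move $a=(i,Q)$ of every player $i\in I$ that has no move in $M$.
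\end{enumerate}
\end{lemma}

\begin{proof}
We start with $M=\emptyset$. A move $a=(i,Q)$ with $i\in I$ is \emph{live} if $i$ has no move in $M$ and $c_a(M)\le(1-2\zeta)C_i$. We stop when no move is live, which gives (b).

An \emph{item} is a resource or a player. A move $(i,Q)$ \emph{contains} $i$ and the resources in $Q$. The \emph{load} $y$ of a resource $e$ is $x_e+z_e(M)$, and the load of a player is $0$. The \emph{pressure} of an item is the number of live moves containing it, divided by $y+1$. Pressures never increase, and initially they are at most $N^2$.

We proceed in stages. At the beginning of a stage all pressures are at most some $\Delta\ge1$. An item is \emph{hot} if its pressure exceeds $\Delta/2$. When no item is hot, we halve $\Delta$. A player with a live move has pressure at least $1$, so $\Oh{\log N}$ stages suffice.

Let $\beta=\zeta\,2^{-d-4}$. In each round we sample every live move independently with probability $\beta/\Delta$, obtaining a set $R$. We accept $a=(i,Q)\in R$ if $R$ contains no other move of $i$ and
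\[
 c_a\bigl(M\cup(R\setminus\{a\})\bigr)\le(1-\zeta)\,C_i\enspace.
\]
The accepted moves are appended to $M$ in any order. This gives (a).

We claim that a sampled move $a=(i,Q)$ is accepted with probability at least $1/2$. Another move of $i$ is sampled with probability at most $\beta\le1/4$. Consider $e\in Q$ with load $y$. The argument $y'$ of $\ell_e$ in $c_a(M)$ is at least $1$ and at least $(y+1)/2$. The number $Z$ of other sampled moves containing $e$ is binomial with mean at most $\beta(y+1)\le2\beta y'$. By \eqref{eq:elastic} and \eqref{eq:convex},
\[
 \frac{\Ex{\ell_e(y'+Z)}}{\ell_e(y')}
 \le\Ex{(1+1/y')^{dZ}}
 \le\exp\bigl(\Ex Z\,2^d/y'\bigr)
 \le\mathrm e^{\zeta/8}\le1+\frac\zeta4\enspace.
\]
By Markov's inequality, the price of $a$ grows by more than $\zeta C_i$ with probability at most $1/4$. This proves the claim.

Now consider a hot item with load $y$. Let $\nu\in(\beta/2,\beta]$ be its pressure times $\beta/\Delta$. Let $u$ be the number of accepted moves containing it, divided by $y+1$. The claim gives $\Ex u\ge\nu/2$. Comparing with the binomial number of sampled moves gives $\Ex{u(1+u)}\le\nu+(\nu+\nu^2)\le3\nu$. By the Cauchy--Schwarz inequality,
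\[
 \Ex{\frac u{1+u}}\ge\frac{\Ex u^2}{\Ex{u(1+u)}}\ge\frac\nu{12}\ge\frac\beta{24}\enspace.
\]
The round divides the pressure of the item by at least $1+u$. As long as the item is hot, its pressure therefore shrinks by a factor of $1-\beta/24$ in expectation. Hence, it is still hot after $t$ rounds with probability at most $2(1-\beta/24)^t$. There are at most $N$ items, so a stage takes $\Oh{\beta^{-1}\log N}$ expected rounds.
\end{proof}

\subsection{The Reservation Protocol}

If the selected players carry a noticeable share of the total latency, then executing their moves reduces the potential. Otherwise, executing them could merely uncover the next cheap strategy, and this could repeat many times. In that case the \RP (Protocol~\ref{alg:res}) leaves the selected players where they are and fills their targets with other players. For $\delta,\epsilon\in(0,1]$ we use the parameters
\[
 \zeta=\frac\epsilon5,\qquad\theta=2^{-d-2},\qquad
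 \gamma=\frac{\delta\,\zeta\,\theta^3}4,\qquad k=n-\left\lfloor\frac{\gamma n}\theta\right\rfloor\ge\frac n2\enspace.
\]
There are $k$ \emph{active} players. The other players are \emph{reserves}, who enter the game only in the last phase.

\begin{algorithm}[htbp]
\caption{\RP.}\label{alg:res}
\begin{algorithmic}
\STATE Put all active players on a strategy $P$ minimizing $\sum_{e\in P}\ell_e(1)$.
\LOOP
\STATE Let $C$ be the total latency of the active players, and let $L=C/k$.
\STATE Compute $M$ by Lemma~\ref{lem:select} for $I=\{i: C_i\ge\theta L\}$.
\IF{the players with a move in $M$ have total latency more than $\gamma C$}
\STATE Execute each move in $M$ independently with probability $\zeta/(2d)$.
\ELSE
\STATE Put one reserve on the target of each move in $M$.
\STATE If $r>0$ reserves remain, form $\lfloor k/r\rfloor$ disjoint groups of $r$ active players. The remaining reserves copy the strategies of one group, chosen to minimize the resulting total latency of the active players.
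\STATE Stop.
\ENDIF
\ENDLOOP
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:upper}
In a symmetric congestion game with elasticity at most $d$, the \RP computes a $(\delta,\epsilon)$-Nash equilibrium in an expected number of $2^{\Oh d}\,\epsilon^{-4}\delta^{-1}\log^3N$ rounds.
\end{theorem}

\begin{proof}
We call an iteration of the loop a \emph{phase} and distinguish its two branches.

\begin{description}
\item[Case 1: Moves are executed.]
For the analysis, perform them in the order of $M$, and condition on $a=(i,Q)$ being executed. For $e\in P_i$, let $V_e$ count the users of $e$ that moved earlier. Then $V_e\le x_e-1$ and $\Ex{V_e}\le\zeta x_e/(2d)$. By \eqref{eq:elastic} and \eqref{eq:convex}, the expected latency of $i$ just before its move is at least
\[
 \sum_{e\in P_i}\ell_e(x_e)\left(1-\frac{d\,\Ex{V_e}}{x_e}\right)\ge\left(1-\frac\zeta2\right)C_i\enspace.
\]
Just after its move, its latency is at most $c_a(M_{<a})\le(1-\zeta)C_i$. Summing over $M$, the expected decrease of the potential is at least
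\[
 \frac\zeta{2d}\cdot\frac\zeta2\cdot\gamma C\ge\frac{\zeta^2\gamma}{4d}\,\Phi(x)\enspace.
\]
Let $\ell_0=\min_{P\in\paths}\sum_{e\in P}\ell_e(1)$. The potential starts at no more than $n^{d+1}\ell_0$ and is always at least $\ell_0$. So the first $t$ phases all fall into this case with probability at most $n^{d+1}(1-\zeta^2\gamma/(4d))^t$. The expected number of phases is $\Oh{d^2\zeta^{-2}\gamma^{-1}\log N}$, and Lemma~\ref{lem:select} yields the time bound.

\item[Case 2: The protocol stops.]
Here $|M|\le\gamma C/(\theta L)\le\gamma n/\theta$, so there are enough reserves. Let $C_i$ denote latencies before the reserves are placed. We bound the total increase $H$ of the latencies of the active players.

Place the first reserves in the order of $M$. Adding a user to a resource $e$ of load $y\ge x_e\ge1$ costs the active players
\[
 x_e\,(\ell_e(y+1)-\ell_e(y))\le y\cdot\frac d{y+1}\,\ell_e(y+1)\le d\,\ell_e(y+1)\enspace,
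\]
and it costs them nothing if $x_e=0$. So the reserve for $a=(i,Q)$ costs them at most $d\,2^dc_a(M_{<a})\le4^dC_i$. The total is at most $4^d\gamma C=\gamma C/(16\theta^2)\le C$.

Next, let $y\ge x_e\ge1$ be the load of $e$ after this step. Copying a group that has $z\le x_e$ users on $e$ multiplies the latency of $e$ by at most $1+2^dz/y$. Over all groups, the values $z$ sum to at most $y$. There are at least $\theta/(4\gamma)$ groups, so the best group costs the active players at most $2^d\cdot(4\gamma/\theta)\cdot2C=2\gamma C/\theta^2$. Altogether,
\[
 H\le3\gamma C/\theta^2\enspace.
\]

Let $i$ be an active player without a move in $M$ whose latency increases by at most $\zeta\theta L$. We show that $i$ ends up $\epsilon$-satisfied. Suppose first that $i\notin I$. Then its final latency is at most $2\theta L$, so every move with target $P_i$ has price at most $2^d\cdot2\theta L=L/2$ with respect to $M$. On the other hand, some active player $j$ without a move in $M$ has $C_j\ge(1-\gamma)L$. This player is in $I$, and $(1-2\zeta)C_j>L/2$. This contradicts Lemma~\ref{lem:select}(b).

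Hence $i\in I$. Its final latency is at most $(1+\zeta)C_i$, and by Lemma~\ref{lem:select}(b) every deviation costs more than $(1-2\zeta)C_i$. The ratio is at most $1+\epsilon$. Consequently, the number of unsatisfied players is at most
\[
 (n-k)+|M|+\frac H{\zeta\theta L}\le\frac{2\gamma n}\theta+\frac{3\gamma n}{\zeta\theta^3}\le\delta n\enspace.
\]
\end{description}
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

We now show that the dependence on $\delta$ in Theorem~\ref{thm:upper} is not a weakness of the protocol.

A \emph{levelled circuit} of depth $T$ has gates $g\in\{0,1\}^\mu$, each with a given level in $\{0,\dots,T\}$, where $1\le T\le2^\mu$. Gates of level $0$ have value $0$. Every other gate $g$ computes the NAND of two gates $\pi_1(g),\pi_2(g)$ of smaller level. One gate $o$ is the output. A circuit with fixed inputs and a known depth bound can be brought into this form in logarithmic space, with polynomial overhead in size and constant-factor overhead in depth, by making one copy of every gate per level. By adding gates of level $0$ we may assume that $\mu$ exceeds any given constant.

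\begin{theorem}\label{thm:lower}
Given a levelled circuit with $2^\mu$ gates and depth $T$, one can construct in space $\poly(\mu)$ a symmetric congestion game of size $2^{\poly(\mu)}$, with $\ell_e(x)=x$ for all resources, that has the following property. For
\[
 \delta=\frac{10^{-6}}{T\mu}\enspace,
\]
the output of the circuit can be read off, in space $\poly(\mu)$, from every $(\delta,1/100)$-Nash equilibrium.
\end{theorem}

The proof has three steps. We encode the computation by tuples of polynomials that certify themselves. We then distribute these tuples among players who gain by agreeing with each other. Finally, we express agreement by congestion.

\subsection{A Self-Certifying Encoding of the Computation}

Let $\FF$ be the field with $q=2^{\mu^2}$ elements. Degree always means total degree. Set $\pi_1(g)=\pi_2(g)=g$ on level $0$, and extend $\pi_1,\pi_2$ to maps $\FF^\mu\to\FF^\mu$ with multilinear coordinates. For $0\le t\le T$, let $\chi_t$ be the multilinear polynomial that is $1$ on the gates of levels $1,\dots,t$ and $0$ on all other gates. Let $W_t$ be the multilinear polynomial that gives the value of each gate of level at most $t$ and is $0$ on all other gates.

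For a function $f\colon\FF^\mu\to\FF$ we define
\begin{align*}
 (A_tf)(z)&=\chi_t(z)\,\bigl(1-f(\pi_1(z))\,f(\pi_2(z))\bigr)\enspace,\\
 (B_if)(z)&=(1-z_i)\,f(z^{i\leftarrow0})+z_i\,f(z^{i\leftarrow1})\enspace,
\end{align*}
where $z^{i\leftarrow b}$ is $z$ with coordinate $i$ replaced by $b$. A \emph{$t$-sweep} applies the $p=\mu+1$ operators $A_t,B_1,\dots,B_\mu$ in this order. Its result is the multilinear polynomial that agrees with $A_tf$ on $\{0,1\}^\mu$.

A $t$-sweep maps $W_{t-1}$ to $W_t$, and it maps $W_t$ to itself. Moreover, $W_t$ is its \emph{only} fixed point. Indeed, a fixed point is multilinear and vanishes on the gates outside levels $1,\dots,t$. By induction on the level, it has the correct value on the remaining gates.

Starting from $f_0=0$, we apply the sweeps with indices $0,1,1,2,2,\dots,T,T$. Then we apply the operator that maps $f$ to the constant function $f(o)$. This gives $J=(2T+1)p+1$ operators $O_1,\dots,O_J$ and polynomials $f_j=O_jf_{j-1}$ with
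\[
 f_{2tp}=f_{(2t+1)p}=W_t\qquad(0\le t\le T)\enspace.
\]
The constant $f_J$ is the output of the circuit. Each $f_j$ has degree at most $3\mu^2$, since $A_t$ is applied only to multilinear polynomials and $B_i$ does not raise the degree.

For $p\le j\le J$, let $t\le T$ be maximal with $(2t+1)p\le j$, and let $a=2tp$. We define
\[
 F_j=(f_a,\dots,f_j)\enspace.
\]
This tuple has length $k_j\le3p$, and $F_p$ is zero. It solves the following system in unknown functions $G_a,\dots,G_j$:
\begin{equation}\label{eq:system}
 G_a=G_{a+p}\qquad\text{and}\qquad G_i=O_iG_{i-1}\quad(a<i\le j)\enspace.
\end{equation}

\begin{lemma}\label{lem:unique}
The tuple $F_j$ is the only solution of \eqref{eq:system}.
\end{lemma}

\begin{proof}
The operators $O_{a+1},\dots,O_{a+p}$ form a $t$-sweep, and $G_a$ is a fixed point of it. So $G_a=W_t=f_a$, and this determines the other entries.
\end{proof}

The \emph{probes} of $z\in\FF^\mu$ are the $h=2\mu+4$ points $z,\pi_1(z),\pi_2(z),o$ and $z^{i\leftarrow b}$, listed in a fixed order. Whether \eqref{eq:system} holds at $z$ depends only on $z$ and on the values at its probes. Furthermore, $F_{j+1}$ consists of entries of $F_j$ and of $O_{j+1}f_j$. Hence, there is an explicit \emph{update rule} that computes $F_{j+1}(z)$ from $z$ and the values of $F_j$ at the probes of $z$.

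\subsection{An Agreement Game}

Fix distinct $\xi_1,\dots,\xi_h\in\FF$. Let $\varphi_z\colon\FF\to\FF^\mu$ be the curve of degree less than $h$ that maps $\xi_i$ to the $i$-th probe of $z$. A \emph{surface} is a triple $\Gamma=(z,u,v)\in(\FF^\mu)^3$, which we view as the map
\[
 \Gamma(r,s,s')=\varphi_z(r)+s\,u+s'v\enspace.
\]
Let $\Omega=\FF\times(\FF\setminus\{0\})\times\FF$. For each $\omega\in\Omega$ and a uniformly random surface, the point $\Gamma(\omega)$ is uniform in $\FF^\mu$. Let $D=3\mu^2h$.

The game has \emph{blocks} $j=p,\dots,J$. Each block has $n_0=q^{3\mu}$ \emph{roles} of each of two kinds, and each role chooses a \emph{label}.
\begin{description}
\item[Point roles] are pairs $(y,c)\in\FF^\mu\times\FF^{2\mu}$, where $c$ only serves to create copies of $y$. The labels are the elements of $\FF^{k_j}$, and the \emph{correct} label is $F_j(y)$. In block $p$, only the zero label is available.
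\item[Surface roles] are surfaces $\Gamma=(z,u,v)$. A label is a $k_j$-tuple $Y$ of trivariate polynomials of degree at most $D$ that satisfies \eqref{eq:system} at $z$ when $Y(\xi_i,0,0)$ is taken as the value at the $i$-th probe. The \emph{correct} label is $F_j\circ\Gamma$, which meets these conditions.
\end{description}
The roles are joined by weighted edges, possibly parallel ones. On each edge, the label $Y$ of a surface role \emph{proposes} a value. The edge is \emph{satisfied} if the point role at its other end has this value as its label.
\begin{description}
\item[Check edges.] Within a block, for all $\Gamma$, $\omega\in\Omega$, and $c$, an edge of weight $1/(|\Omega|\,q^{2\mu})$ joins $\Gamma$ to $(\Gamma(\omega),c)$. The proposed value is $Y(\omega)$.
\item[Forward edges.] For $j<J$, an edge of weight $1/2$ joins $\Gamma=(z,u,v)$ in block $j$ to the point role $(z,(u,v))$ in block $j+1$. The proposed value is the result of the update rule applied to the values $Y(\xi_i,0,0)$.
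\end{description}
At every role, the check edges have total weight $1$, and there is at most one forward edge. A correct surface label proposes the correct value on every edge. The \emph{gain} of a role is the weight of its satisfied edges. A role is \emph{stable} if no change of its label increases its gain by more than $1/4$.

The next lemma says that wrong point labels gain almost nothing from check edges. It makes no stability assumption.

\begin{lemma}\label{lem:sound}
Fix a block $j$, labels $Y_\Gamma$ for its surface roles, and a function $X\colon\FF^\mu\to\FF^{k_j}$. For independent uniform $\Gamma$ and $\omega\in\Omega$,
\[
 \Prob{\,Y_\Gamma(\omega)=X(\Gamma(\omega))\ne F_j(\Gamma(\omega))\,}\le\frac1{200}\enspace.
\]
\end{lemma}

\begin{proof}
Let $\tau=1/(800k_j)$ and $\sigma=(\tau/2)^{c_0}$, where $c_0$ is the constant of Fact~\ref{fact:ldt} in the appendix. Both $1/\tau$ and $1/\sigma$ are polynomial in $\mu$, so $q$ is large enough for that fact.

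For each coordinate $i$ we build a list $\mathcal L_i$ of polynomials of degree at most $D$. Start with the empty list and $U=\FF^\mu$, and suppose that
\begin{equation}\label{eq:greedy}
 \Prob{\,\Gamma(\omega)\in U\text{ and }Y_{\Gamma,i}(\omega)=X_i(\Gamma(\omega))\,}\ge2\tau\enspace.
\end{equation}
Let $X'(y)=X_i(y)$ on $U$ and $X'(y)=y_1^{D+1}$ elsewhere. For fixed $\Gamma$, $r$, and $s$, the function $s'\mapsto Y_{\Gamma,i}(r,s,s')$ is a polynomial of degree at most $D$ on the line with base point $\varphi_z(r)+su$ and direction $v$. Since $s\ne0$, the base point and the direction are independent and uniform. The event $v=0$ has probability at most $\tau$. So \eqref{eq:greedy} implies that $X'$ has success rate at least $\tau$.

By Fact~\ref{fact:ldt}, some polynomial of degree at most $D$ agrees with $X'$ on a $\sigma$-fraction of $\FF^\mu$. By Fact~\ref{fact:sz}, it agrees with $y_1^{D+1}$ on a fraction of at most $(D+1)/q\le\sigma/2$. Hence, it agrees with $X_i$ on at least $\sigma q^\mu/2$ points of $U$. We add it to $\mathcal L_i$, remove these points from $U$, and repeat. After at most $2/\sigma$ steps, \eqref{eq:greedy} fails.

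Let $\mathcal L=\prod_i\mathcal L_i$. Except with probability $2\tau k_j=1/400$, the event in the lemma implies $Y_\Gamma(\omega)=G(\Gamma(\omega))$ for some $G\in\mathcal L$ with $G\ne F_j$.

Fix such a $G$. By Lemma~\ref{lem:unique}, it violates an equation of \eqref{eq:system}. Both sides of this equation are polynomials of degree at most $3\mu D$, so it holds at a random $z$ with probability at most $3\mu D/q$. If it fails at $z$, then $G\circ\Gamma$ differs from $Y_\Gamma$ at one of the points $(\xi_i,0,0)$, because $Y_\Gamma$ satisfies the equation there. In that case these are distinct tuples of polynomials of degree at most $hD$, and they agree at $\omega$ with probability at most $hD/(q-1)$. The union bound over $G$ contributes at most
\[
 \left(\frac2\sigma\right)^{3p}\frac{(3\mu+h)\,D}{q-1}=2^{\Oh{\mu\log\mu}-\mu^2}\le\frac1{400}\enspace.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:propagate}
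If at most $n_0/100$ roles are unstable in total, then in every block at most a $1/20$-fraction of the point roles have a wrong label.
\end{lemma}

\begin{proof}
The statement holds for block $p$. Assume that it holds for a block $j<J$.

\begin{description}
\item[Step 1: The surfaces of block $j$.]
Let $b(\Gamma)$ be the weight of the check edges from $\Gamma$ to wrong point roles. The correct label of $\Gamma$ gains at least $1-b(\Gamma)$. By Fact~\ref{fact:sz}, any other label agrees with the correct one on at most a $D/(q-1)$-fraction of $\Omega$. It therefore gains at most $b(\Gamma)+D/(q-1)+1/2$. If $\Gamma$ is stable and wrong, it follows that
\[
 b(\Gamma)\ge\frac18-\frac D{2(q-1)}\ge\frac1{10}\enspace.
\]
Now $b(\Gamma)$ is the average over $\omega\in\Omega$ of the fraction of wrong copies of $\Gamma(\omega)$. For a random surface, its mean is at most $1/20$. The points $\Gamma(r,s,s')$ and $\Gamma(\tilde r,\tilde s,\tilde s')$ are independent unless $(s,s')$ and $(\tilde s,\tilde s')$ are proportional, which happens for a $1/q$-fraction of the pairs. So the variance of $b(\Gamma)$ is at most $1/q$. By Chebyshev's inequality, the fraction of wrong surface roles is at most $400/q+1/100$.

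\item[Step 2: The points of block $j+1$.]
Consider a wrong, stable point role whose forward edge comes from a correct surface. This edge is not satisfied, whereas the correct label would gain at least $1/2$. So the role gains at least $1/4$ from its check edges. Apply Lemma~\ref{lem:sound} to block $j+1$, once for each copy index $c$. It shows that the wrong point roles together gain at most $n_0/200$ from check edges. Hence, there are at most $n_0/50$ roles of the kind considered.
\end{description}
The forward edges form a perfect matching between the surfaces of block $j$ and the points of block $j+1$. So the fraction of wrong point roles in block $j+1$ is at most
\[
 \left(\frac{400}q+\frac1{100}\right)+\frac1{100}+\frac1{50}\le\frac1{20}\enspace.\qedhere
\]
\end{proof}

\subsection{From Agreement to Congestion}

The congestion game has as many players as there are roles, that is,
\[
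 n=2(J-p+1)\,n_0\le16\,T\mu\,n_0\enspace.
\]
A strategy consists of a role and one of its labels, and every player may use every strategy. Each role has a resource with latency $6x$, which belongs to all strategies of that role.

We identify point labels with vectors in $\FF_2^K$, where $K=3p\mu^2$, padding with zeros. For each edge of weight $w$, each $\kappa\in\FF_2^K$, and each $b\in\FF_2$, we create a resource $(\kappa,b)$ with latency $w\,2^{-K}x$. A surface label that proposes $\alpha$ on this edge uses the resources $(\kappa,\langle\kappa,\alpha\rangle)$ for all $\kappa$. A point label $\alpha'$ uses the resources $(\kappa,1+\langle\kappa,\alpha'\rangle)$ for all $\kappa$. The two strategies share none of these resources if $\alpha=\alpha'$, and half of the ones they use otherwise.

Thus, if every role has exactly one player, then a role with total edge weight $W\le3/2$ has latency
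\begin{equation}\label{eq:ideal}
 6+\tfrac32W-\tfrac12\cdot\text{gain}\le8.25\enspace.
\end{equation}
A general state induces a labeling as follows. Each occupied role takes the label of its first player, and each empty role takes its first label.

\begin{lemma}\label{lem:roles}
In the labeling induced by a $(\delta,1/100)$-Nash equilibrium, at most $302\,\delta n$ roles are unstable.
\end{lemma}

\begin{proof}
Let $n_\rho$ be the number of players in role $\rho$. The number $m_0$ of empty roles equals $\sum_\rho(n_\rho-1)^+$. Suppose that $m_0>0$. A player entering an empty role $\rho$ would have latency at most
\[
 6+\sum_{\rho\rho'}w_{\rho\rho'}\,(1+n_{\rho'})\le9+\sum_{\rho\rho'}w_{\rho\rho'}\,(n_{\rho'}-1)^+\enspace,
\]
where the sums run over the edges at $\rho$. Added up over all empty roles, the last sum is at most $3m_0/2$. So some empty role can be entered with latency at most $10.5$. A player who shares its role has latency at least $12$ and is therefore unsatisfied. We conclude that $m_0\le\delta n$, and that all but $2\delta n$ roles have exactly one player, who is satisfied.

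Let $\err(\rho)=\sum_{\rho\rho'}w_{\rho\rho'}\,|n_{\rho'}-1|$. These values sum to at most $\frac32\cdot2m_0\le3\delta n$, so at most $300\,\delta n$ of them exceed $0.01$.

Consider a role $\rho$ with a single, satisfied player and with $\err(\rho)\le0.01$. On an edge of weight $w$, each player at the other end adds between $0$ and $w$ to the latency of this player. Hence, for every label of $\rho$, the true latency differs by at most $0.01$ from the value \eqref{eq:ideal} in the induced labeling. Let $\lambda$ and $\lambda'$ be these values for the current label and for another one. Then $\lambda-0.01\le1.01\,(\lambda'+0.01)$, which gives $\lambda-\lambda'\le0.1026<1/8$. By \eqref{eq:ideal}, the role is stable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For the stated $\delta$ we have $302\,\delta n\le n_0/100$. By Lemmas~\ref{lem:roles} and~\ref{lem:propagate}, at least $19/20$ of the point roles in block $J$ are correct. The last entry of a correct label is $f_J$, so a majority vote gives the output of the circuit.

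Roles, labels, edges, and resources are all described by $\poly(\mu)$ bits. An irreducible polynomial defining $\FF$ can be found by exhaustive search in space $\poly(\mu)$. The polynomials $\chi_t,\pi_1,\pi_2$ can be evaluated in this space by summing over the gates. Hence, we can list all strategies and their resources in space $\poly(\mu)$. The construction does not need to know the values of the gates.

Finally, multiply all latencies by $2^{K+1}|\Omega|\,q^{2\mu}$. The slopes become integers of size $2^{\poly(\mu)}$, and we replace a resource of slope $a$ by $a$ resources with latency $x$.
\end{proof}

\subsection{Consequences for Concurrent Dynamics}

The reduction preserves depth up to a logarithmic factor. We can therefore apply a hypothetical fast algorithm to its own circuit, which amplifies any polynomial saving.

\begin{corollary}\label{cor:main}
Consider symmetric congestion games with $\ell_e(x)=x$ for all resources.
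\begin{enumerate}
\item[(a)] If $1.01$-approximate pure Nash equilibria can be found in parallel time $\polylog N$, then every problem in $\mathsf P$ can be solved in polylogarithmic parallel time. If the algorithm is deterministic, then $\mathsf P\subseteq\mathsf{polyL}$.
\item[(b)] If, for some $c\in(0,1)$, $(\delta,1/100)$-Nash equilibria can be found in parallel time $\delta^{-(1-c)}\polylog N$, then for every $\alpha>0$, every problem in $\mathsf P$ can be solved in parallel time $\Oh{n^\alpha}$ on inputs of length $n$. If the algorithm is deterministic, then $\mathsf P\subseteq\bigcap_{\alpha>0}\mathsf{DSPACE}(n^\alpha)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The equilibrium condition can be checked in polylogarithmic parallel time. By running copies side by side, we may assume that the algorithm fails with an arbitrarily small constant probability. Every problem in $\mathsf P$ reduces in logarithmic space to the evaluation of a levelled circuit of polynomial size. By Fact~\ref{fact:space}, the construction and the majority vote in Theorem~\ref{thm:lower} take polylogarithmic parallel time. This proves the first statement of (a).

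For (b), start from a levelled circuit of size $S$ and depth $T$. Construct the game, draw the random bits of the algorithm, and fix both as inputs of the algorithm's circuit. Append the majority vote and make the result levelled. In parallel time $\polylog S$, we obtain a circuit of size $2^{\polylog S}$ and depth $T^{1-c}\polylog S$ which has the same output, except with small probability. After a constant number $r$ of repetitions, the size is still $2^{\polylog S}$, and the depth is
\[
 T^{(1-c)^r}\polylog S\enspace.
\]
Since $S$ and $T$ are polynomial in $n$, a suitable $r$ makes this $\Oh{n^{\alpha/2}}$. We evaluate the last circuit level by level, at a polylogarithmic cost per level. The statements on space follow from Fact~\ref{fact:space}.
\end{proof}

The corollary covers every protocol whose initialization and rounds can be simulated in polylogarithmic parallel time, because we can run the protocol and test each state it visits. Examples are the imitation and exploration protocols of~\cite{ABFH} and concurrent best responses with any efficiently parallelizable rule for damping or scheduling. Suppose that some problem in $\mathsf P$ requires parallel time $n^{\alpha}$ for some $\alpha>0$. Then none of these protocols reaches a $(\delta,1/100)$-Nash equilibrium in $\delta^{-(1-c)}\polylog N$ expected rounds for any $c>0$, whereas the \RP needs only $\Oh{\delta^{-1}\log^3N}$ rounds.

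\section{Conclusion}

For constant elasticity and a small constant $\epsilon$, the parallel time needed to reach a $(\delta,\epsilon)$-Nash equilibrium of a symmetric congestion game is essentially $1/\delta$, under the assumption above. Any fixed fraction of the players below one can be satisfied in polylogarithmically many rounds, with respect to all deviations. Satisfying the last players can require an arbitrary sequential computation, although the latencies are linear and only improvements by more than one percent matter.

Three questions remain. First, a reduction of polynomial size would give $\mathsf P$-completeness for $\delta=0$, and it would turn our bound into one that is polynomial in the number of players. Second, our hard games use general strategy spaces. In symmetric network games an equilibrium is a minimum-cost flow~\cite{FPT}, so faster concurrent protocols may exist there. Third, we do not know whether the guarantee of Theorem~\ref{thm:upper} can be achieved by a stateless rule without global coordination.

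\appendix
\section{Appendix}

\subsection{Useful Facts}

Section~\ref{sec:lower} relies on three known results.

\begin{fact}[Schwartz--Zippel]\label{fact:sz}
Evaluate a nonzero polynomial of degree at most $D$ over a field at a point whose coordinates are chosen independently and uniformly from finite sets of size at least $s$. The value is zero with probability at most $D/s$.
\end{fact}

Let $\FF$ be a finite field and $X\colon\FF^\mu\to\FF$. For each line in $\FF^\mu$, take the largest fraction of its points on which $X$ agrees with a univariate polynomial of degree at most $D$. The \emph{success rate} of $X$ is the average of this fraction over all lines. We need only the following weak form of the low-degree test.

\begin{fact}[Arora and Sudan~\cite{AS}]\label{fact:ldt}
There is a constant $c_0$ such that the following holds for all $\mu,D\ge1$ and $\tau\in(0,1)$. If $|\FF|\ge(2\mu D/\tau)^{c_0}$ and $X$ has success rate at least $\tau$, then $X$ agrees with a polynomial of degree at most $D$ on at least a $(\tau/2)^{c_0}$-fraction of $\FF^\mu$.
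\end{fact}

\begin{fact}[Borodin~\cite{Bor}]\label{fact:space}
A function computable in polylogarithmic space is computable in deterministic polylogarithmic parallel time. Conversely, a problem solvable in deterministic parallel time $t$ is solvable in space $\Oh{t+\polylog N}$.
\end{fact}

\end{document}
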